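# Optimal boundary regularity for higher-order fractional Laplacians and polyharmonic operators on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^n$ be an arbitrary bounded convex domain, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. We show that the Dirichlet solution of $(-\Delta)^au=f\in L_\infty(\Omega)$ is $O(d^a)$ and lies in $C^a(\mathbb R^n)$, or in $C^{a-1,1}(\mathbb R^n)$ for integer $a$. This holds for $1<a\le2$ in every dimension, for all $a>1$ when $n=2$, for $1<a\le4$ when $n=3$, and for $1<a\le3$ when $n=4$. The exponent is optimal, and the constants depend on $\Omega$ only through its diameter. The theorems of Mayboroda–Maz'ya ($a=2$) and Kozlov–Maz'ya ($n=2$, integer $a$) are thereby extended to real powers of $-\Delta$, and to higher orders in dimensions 3 and 4.

The proof uses a support-preserving multiplier in the radial variable, and an identity that carries weighted inequalities on a half-space from two consecutive integer orders to all orders between them.

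---

The solutions of the Dirichlet problem
$$(-\Delta)^au=f\ \text{ in }\Omega,\qquad \operatorname{supp}u\subset\overline\Omega,\tag{0.1}$$
cannot in general vanish faster than $d^a$ at the boundary, as the function $(1-|x|^2)_+^a$ shows. For smooth domains this rate is known for all $a>0$, by the pseudodifferential theory of Grubb [G15, G14]. For $a\le1$ one can use barriers, and much less smoothness is needed. Ros-Oton and Serra [RS14] proved $u\in C^a(\mathbb R^n)$ for $0<a<1$ on Lipschitz domains with the exterior ball property, hence on convex domains. See [GR26, CFR26] for recent work on nonsmooth domains in this range.

For $a>1$ the maximum principle is lost, cf. [AJS16], and two results are available for general convex domains. Kozlov and Maz'ya [KM05] showed that $\nabla^mu$ is bounded in plane convex domains, for elliptic differential operators of order $2m$ with real constant coefficients. Mayboroda and Maz'ya [MM08] showed that $\nabla^2u$ is bounded for $\Delta^2$ in convex domains of any dimension. Without convexity, the sharp general result for $\Delta^m$ in $\mathbb R^3$ is the boundedness of $\nabla^{m-1}u$ [MM14]; see the survey [BM16]. As far as we know, the estimate $u=O(d^a)$ on convex domains has been open for every noninteger $a>1$, and for every integer $a\ge3$ when $n\ge3$.

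Set
$$a_2=\infty,\qquad a_3=4,\qquad a_4=3,\qquad a_n=2\ \text{ for }n\ge5.\tag{0.2}$$
We shall show (Theorem 3.2) that for every real $a$ with $1<a\le a_n$ and every bounded convex domain $\Omega\subset\mathbb R^n$,
$$|\nabla^ju(x)|\le C(a,n)\,(\operatorname{diam}\Omega)^a\,\|f\|_{L_\infty}\,d(x)^{a-j},\qquad 0\le j\le a,\tag{0.3}$$
together with the corresponding global Hölder estimate. This settles the question completely in the plane, and for all operator orders $2a\le4$ in every dimension. In $\mathbb R^3$ it covers all orders up to eight, including $\Delta^4$. The range $a>a_n$ is not settled here.

The argument starts from the quadratic form with weight $|x|^{-n}$, centered at a boundary point. This weight, and the use of the radial derivative with it, are taken from [MM08]. Signs of imaginary parts of Mellin symbols are a classical tool for cones [KMR01]. Two further steps are needed.

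First, the integration by parts on $\partial\Omega$ in [MM08] is replaced by an isomorphism of order zero that preserves supports in $\Omega$ and rotates the form into the right half-plane. Support-preserving operators in the normal variable are basic in the Wiener–Hopf treatment of (0.1), see [E81] and [G14, Sect. 1]; ours act in $\log|x|$. Similar phase corrections are used in control theory [ZF68].

Second, we write the fractional form on a half-space as a positive superposition of the forms of the two neighboring integer orders.

*Outline.* Section 1 introduces the Mellin symbol and a positivity condition on it. Section 2 verifies the condition, first for integer and then for noninteger $a$. Section 3 derives the estimates for the Dirichlet problem. The Appendix proves two inequalities on hemispheres that are needed for $n=3,4$.

## 1. Preliminaries

Throughout, $n\ge2$ and $h=n/2$. For a bounded open set $\Omega$, let $\dot H^a(\overline\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^a(\mathbb R^n)$. It has the equivalent norm $\|(-\Delta)^{a/2}u\|_{L_2}$. For convex $\Omega$ it consists of all $H^a$-functions supported in $\overline\Omega$. For $f\in L_2(\Omega)$, *the solution* of (0.1) means the unique solution in $\dot H^a(\overline\Omega)$. Functions on $\Omega$ are extended by zero.

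We write $x=r\omega$ with $r=e^t$ and $\omega\in S=S^{n-1}$, and put
$$y=\omega_n,\qquad S_+=\{\omega\in S\mid y>0\},\qquad Z=\mathbb R\times S,\qquad D_t=-i\partial_t.$$
Let $\delta=-\Delta_S$, with eigenvalues $\ell(\ell+n-2)$. The component of degree $\ell$ of a function $\varphi$ on $S$ is denoted $\varphi_\ell$, and $\|\varphi\|$ is the $L_2(S)$-norm. With $\hat v$ denoting the unitary Fourier transform in $t$, set
$$\|\varphi\|_{s,\tau}^2=\sum_\ell(1+\ell^2+\tau^2)^s\|\varphi_\ell\|^2,\qquad \|\varphi\|_s=\|\varphi\|_{s,0},\qquad \|v\|_{H^s(Z)}^2=\int\|\hat v(\tau)\|_{s,\tau}^2\,d\tau .$$
Multiplication by $y$ is injective on $L_2(S)$, and Sobolev embeddings on $S$ are compact. Hence for $0\le s<s'$ and $\eta>0$,
$$\|\varphi\|_s^2\le\eta\|\varphi\|_{s'}^2+C_\eta\|y\varphi\|^2.\tag{1.1}$$
For an operator $B$ on $S$ we write $B[\varphi]=(B\varphi,\varphi)_{L_2(S)}$.

Let $a\ge1$, and put
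$$G_a(z)=2^a\,\Gamma\big(\tfrac{z+a}2\big)\big/\Gamma\big(\tfrac{z-a}2\big).$$
For a spherical harmonic $Y_\ell$ of degree $\ell$, Bochner's formula gives the well-known identity
$$(-\Delta)^a(r^\lambda Y_\ell)=G_a(\ell-\lambda+a)\,G_a(\ell+\lambda+n-a)\,r^{\lambda-2a}Y_\ell$$
on $\mathbb R^n\setminus\{0\}$, for $-n<\operatorname{Re}\lambda<2a$. See [SW71, Ch. IV], and [Ei01] for its use in weighted inequalities. By Mellin inversion on the line $\operatorname{Re}\lambda=a$, we have for $v\in C_0^\infty(Z)$:
$$(-\Delta)^a(r^av)=r^{-a}A^a(D_t)v.\tag{1.2}$$
Here $A^a(\tau)$ acts on harmonics of degree $\ell$ as multiplication by
$$A^a_\ell(\tau)=G_a(\ell-i\tau)\,G_a(\ell+n+i\tau).$$
The superscript is omitted when $a$ is fixed. Since $A_\ell(-\tau)=\overline{A_\ell(\tau)}$, the formula
$$Q_\ell(\tau)=-\tau^{-1}\operatorname{Im}A_\ell(\tau)$$
defines smooth even functions, and hence symmetric operators $Q(\tau)=Q^a(\tau)$. Note that $A'(0)=-iQ(0)$.

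By Stirling's formula, $G_a(z)=z^a(1+O(1/z))$ in sectors $|\arg z|\le\pi-\varepsilon$, and this may be differentiated. Moreover,
$$Q_\ell(0)=A_\ell(0)\Big(\frac{G_a'}{G_a}(\ell)-\frac{G_a'}{G_a}(\ell+n)\Big)\sim an\,\ell^{2a-2}\quad\text{for }\ell\to\infty.$$
It follows that
$$\begin{gathered}
|\partial_\tau^kA_\ell(\tau)|\le C(1+\ell^2+\tau^2)^{a-k/2},\qquad k=0,1,2,\\
\operatorname{Re}A(\tau)[\varphi]\ge c\|\varphi\|_{a,\tau}^2-C\|\varphi\|^2,\qquad Q(0)[\varphi]\ge c\|\varphi\|_{a-1}^2-C\|\varphi\|^2 .
\end{gathered}\tag{1.3}$$
Since $a\ge1$, Taylor's formula gives
$$A(\tau)=A(0)-i\tau Q(0)+R(\tau),\qquad |R_\ell(\tau)|\le C\tau^2(1+\ell^2+\tau^2)^{a-1}.\tag{1.4}$$
On the line $\operatorname{Re}\lambda=a-h$ the Mellin symbol is $|G_a(\ell+h+i\tau)|^2$, so that
$$\|(-\Delta)^{a/2}(r^av)\|_{L_2(\mathbb R^n)}\le C\|e^{ht}v\|_{H^a(Z)}.\tag{1.5}$$

**Definition 1.1.** The number $a\ge1$ is called *admissible* in dimension $n$ when there is a $c>0$ such that
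$$A^a(0)[\varphi]\ge0,\qquad Q^a(\tau)[\varphi]\ge c\|y\varphi\|^2,\qquad\text{for all }\tau\in\mathbb R,\ \varphi\in C_0^\infty(S_+).$$

**Lemma 1.2.** *Let $a$ be admissible, and let $\varphi\in C_0^\infty(S_+)$.*

$1^\circ$ *There are $M_0,c>0$ such that for all $M\ge M_0$ and $\tau\in\mathbb R$,*
$$\operatorname{Re}\big((1+\tau^2+iM\tau)A(\tau)[\varphi]\big)\ge c\tau^2\|\varphi\|_{a,\tau}^2.\tag{1.6}$$

$2^\circ$ *If $a>1$, then $Q(0)[\varphi]\ge c\|\varphi\|_{a-1}^2$.*

*Proof.* For $|\tau|\le1$ we have $A(0)[\varphi]\ge\tau^2A(0)[\varphi]$. So by (1.3) and (1.4),
$$\operatorname{Re}A(\tau)[\varphi]\ge\tau^2\big(c\|\varphi\|_a^2-C\|\varphi\|_{a-1}^2\big).$$
For $|\tau|\ge1$ we use (1.3) directly. In both cases (1.1) leads to
$$(1+\tau^2)\operatorname{Re}A(\tau)[\varphi]\ge\tau^2\big(c\|\varphi\|_{a,\tau}^2-C\|y\varphi\|^2\big).$$
The remaining part of the left side of (1.6) is $M\tau^2Q(\tau)[\varphi]$, which absorbs the negative term when $M$ is large. This shows $1^\circ$.

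If $a>1$, then (1.3) and (1.1) give $Q(0)[\varphi]\ge c\|\varphi\|_{a-1}^2-C\|y\varphi\|^2$. Since $\|y\varphi\|^2\le CQ(0)[\varphi]$, we obtain $2^\circ$. $\square$

## 2. Admissible orders

### 2.1 The operator on a half-space

Give $\mathbb R^n_+$ the hyperbolic metric, with volume element $x_n^{-n}dx$, and define
$$P_aU=x_n^{h+a}(-\Delta)^a(x_n^{a-h}U)\big|_{\mathbb R^n_+},\qquad U\in C_0^\infty(\mathbb R^n_+).$$
The operator $L=P_1$ equals $-\Delta_{\mathbb H^n}-h(h-1)$. It is essentially selfadjoint in $L_2(x_n^{-n}dx)$, with spectrum $[\frac14,\infty[\,$. The following formula is known, see Lu and Yang [LY23]. We include a short proof.

**Lemma 2.1.** *For $a>0$ one has $P_a=p_a(L)$ on $C_0^\infty(\mathbb R^n_+)$, where*
$$p_a(\mu^2+\tfrac14)=\frac{\Gamma(a+\frac12+i\mu)\,\Gamma(a+\frac12-i\mu)}{\Gamma(\frac12+i\mu)\,\Gamma(\frac12-i\mu)}.$$
*In particular, $P_m=\prod_{j=0}^{m-1}\big(L+j(j+1)\big)$ for integers $m\ge1$.*

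*Proof.* For test functions $U,U'$, both $(P_aU,U')$ and $(p_a(L)U,U')$ are holomorphic in $\operatorname{Re}a>-\frac12$. It therefore suffices to take $-\frac12<a<0$.

Then the kernel of $P_a$ with respect to the hyperbolic volume is $c_a(x_n\tilde x_n/|x-\tilde x|^2)^{h+a}$, a positive function of the hyperbolic distance. We apply it to $x_n^{h-1/2+i\mu}$, on which $L$ acts as $\mu^2+\frac14$. Integration in the tangential variables leaves the one-dimensional operator with symbol $(-i\xi_n)^a(i\xi_n)^a$, a composition of two fractional integrals. By the beta integral they act for $x_n>0$ as follows:
$$(x_n)_+^{a-\frac12+i\mu}\ \mapsto\ \frac{\Gamma(a+\frac12+i\mu)}{\Gamma(\frac12+i\mu)}(x_n)_+^{-\frac12+i\mu}\ \mapsto\ p_a(\mu^2+\tfrac14)\,x_n^{-a-\frac12+i\mu}.$$
All integrals converge absolutely. The case $\mu=0$ shows, by Schur's test, that $P_a$ is bounded. For general $\mu$ the calculation shows that its spherical transform is $p_a(\mu^2+\frac14)$. $\square$

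The connection with Section 1 is, by (1.2),
$$P_aU=r^hy^{h+a}A^a(D_t)U^{(a)},\qquad\text{where }U^{(a)}=r^{-h}y^{a-h}U.\tag{2.1}$$

### 2.2 Integer orders

**Proposition 2.2.** *Let $m\ge1$ be an integer. Then $A^m(0)[\varphi]\ge0$ for $\varphi\in C_0^\infty(S_+)$. If $m\le a_n$, there is moreover a $c>0$ such that*
$$Q^m(\tau)[\varphi]\ge c\|\varphi\|^2,\qquad\tau\in\mathbb R,\ \varphi\in C_0^\infty(S_+).\tag{2.2}$$

*Proof.* Operator inequalities will be understood as inequalities of forms on $C_0^\infty(S_+)$. Put $b=\delta-(n-1)$. Since $n-1$ is the first Dirichlet eigenvalue of $S_+$, we have $A^1(0)=b\ge0$.

By (2.1), $L(r^h\Phi)=r^hL_0\Phi$ for $\Phi\in C_0^\infty(S_+)$, where $L_0=y^{h+1}b\,y^{1-h}$. This differential operator is symmetric and nonnegative in $L_2(S_+,y^{-n}d\omega)$, and hence so are all its powers. With $\Phi=y^{h-m}\varphi$, Lemma 2.1 gives
$$A^m(0)[\varphi]=\big(p_m(L_0)\Phi,\Phi\big)_{L_2(y^{-n}d\omega)}\ge0,$$
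since the polynomial $p_m$ has nonnegative coefficients.

For (2.2) we use that $G_m(z)=\prod_{j=0}^{m-1}(z-m+2j)$.

*The case $n=2$.* Let $z=\ell+i\tau$ and $\Pi(z)=\prod_{j=1}^{m-1}(z-m+2j)$. Then
$$A_\ell^m(\tau)=|\Pi(z)|^2(\bar z-m)(z+m),\qquad Q_\ell^m(\tau)=2m|\Pi(z)|^2 .$$
So $Q_\ell^m\ge0$ for all $\ell$, and $Q_\ell^m\ge2m$ for $\ell\ge m$. Write $\varphi=\varphi'+\varphi''$ with $\varphi'=\sum_{\ell<m}\varphi_\ell$. On the lower half-circle $\varphi'=-\varphi''$. The $L_2$-norm over that half-circle is a norm on the trigonometric polynomials of degree $<m$, so $\|\varphi'\|\le C\|\varphi''\|$. This proves (2.2).

*The case $n\ge3$.* Put
$$T=\tau^2-in\tau,\qquad F_k=(b+T-k^2)^2+4k^2T-k^2n^2 .$$
Pairing the linear factors, we find
$$A^1=b+T,\qquad A^2=F_1,\qquad A^3=(b+T)F_2,\qquad A^4=F_1F_3 .$$
For $k=1,2,3,4$, the quantity $-\operatorname{Im}T^k/(n\tau)$ equals $1$, $2\tau^2$, $3\tau^4-n^2\tau^2$, $4\tau^6-4n^2\tau^4$, respectively. Hence
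$$\begin{aligned}
Q^1&=n,\qquad\qquad Q^2=2n(b+1+\tau^2),\\
Q^3&=n\big(3b^2+16-4n^2+\tau^2(6b+16-n^2)+3\tau^4\big).
\end{aligned}\tag{2.3}$$
This settles $m=1,2$ for all $n$. For $n=4$ it gives $Q^3\ge12(b^2-16)$, and (2.2) follows from Lemma A.1 $1^\circ$.

Finally let $n=3$. By the first part of the proof, $B=A^2(0)=b^2-2b-8\ge0$. Thus
$$Q^3\ge3(3b^2-20)=3(3B+6b+4)\ge12.$$
For $m=4$ we have
$$A^4=A^4(0)+4(b^3-5b^2-22b-36)T+(6b^2+20b+28)T^2+(4b+20)T^3+T^4,$$
so that
$$\tfrac1{12}Q^4=(b^3-5b^2-22b-36)+\tau^2(3b^2+b-31)+\tau^4(3b+6)+\tau^6 .$$
The first parenthesis is $\ge3$ by Lemma A.1 $2^\circ$. The second equals $3B+7b-7\ge-7$. Therefore $\frac1{12}Q^4\ge3-7\tau^2+6\tau^4\ge\frac{23}{24}$. $\square$

### 2.3 Noninteger orders

The next theorem holds for all $m$ and $n$.

**Theorem 2.3.** *Let $m<a<m+1$ with an integer $m\ge1$. Let $\kappa$ be a complex polynomial and $q$ a polynomial that is nonnegative on $\mathbb R$. Assume that*
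$$\operatorname{Re}\big(\kappa(\tau)A^j(\tau)[\varphi]\big)\ge q(\tau)\|\varphi\|^2\quad\text{for }j=m,\ m+1,\tag{2.4}$$
*for all $\tau\in\mathbb R$ and $\varphi\in C_0^\infty(S_+)$. Then there is a $c>0$ such that for the same $\tau,\varphi$,*
$$\operatorname{Re}\big(\kappa(\tau)A^a(\tau)[\varphi]\big)\ge c\,q(\tau)\|y\varphi\|^2.\tag{2.5}$$

*Proof.* Let $K$ be the differential operator $r^h\bar\kappa(D_t)r^{-h}$, which commutes with functions of $y$. For $s=m,a,m+1$ define
$$I_s(U)=\operatorname{Re}\int_{\mathbb R^n_+}P_sU\;\overline{KU}\;r^{-n}x_n^{-n}\,dx .$$
Since $x_n^{-n}dx=y^{-n}dt\,d\omega$, (2.1) shows that for $U\in C_0^\infty(\mathbb R^n_+)$,
$$I_s(U)=\int\operatorname{Re}\big(\kappa(\tau)A^s(\tau)[\widehat{U^{(s)}}(\tau)]\big)\,d\tau.\tag{2.6}$$

*Step 1. Partial fractions.* Put $\alpha_k=a+\frac12+k$ and $\beta_k=m+\frac32+k$ for $k\ge0$, and write $z=\mu^2+\frac14$. By the product formula for $|\Gamma|^2$, the quotient $p_a(z)/p_{m+1}(z)$ is the limit for $N\to\infty$ of
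$$g_N(z)=\frac{\Gamma(\alpha_0)^2}{\Gamma(\beta_0)^2}\prod_{k=0}^N\frac{1+\mu^2/\beta_k^2}{1+\mu^2/\alpha_k^2}.$$
The zeros and poles interlace, $\alpha_k<\beta_k<\alpha_{k+1}$. Hence the $g_N$ are uniformly bounded on $[\frac14,\infty[\,$, and
$$g_N(z)=\gamma_N+\sum_{k=0}^N\frac{c_{k,N}}{z+t_k},\qquad t_k=(a+k)(a+k+1),\qquad \gamma_N,\,c_{k,N}>0 .$$
Passing from $N-1$ to $N$ multiplies the first residue by $(1-\alpha_0^2/\beta_N^2)/(1-\alpha_0^2/\alpha_N^2)>1$. Thus $c_{0,N}\ge c_{0,0}$.

Let $U\in C_0^\infty(\mathbb R^n_+)$, and set
$$W_k=(L+t_k)^{-1}U,\qquad V_k=(L+m(m+1))W_k,\qquad \theta_k=t_k-m(m+1)>0 .$$
Then
$$U=V_k+\theta_kW_k,\qquad P_{m+1}W_k=P_mV_k,\tag{2.7}$$
and consequently
$$P_{m+1}W_k\,\overline{KU}=P_mV_k\,\overline{KV_k}+\theta_k\,P_{m+1}W_k\,\overline{KW_k}.$$
By Lemma 2.1 and the spectral theorem, $p_{m+1}(L)g_N(L)U\to P_aU$ in $L_2(x_n^{-n}dx)$. Taking the scalar product with the test function $r^{-n}KU$, we obtain
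$$I_a(U)=\lim_{N\to\infty}\Big(\gamma_NI_{m+1}(U)+\sum_{k=0}^Nc_{k,N}\big(I_m(V_k)+\theta_kI_{m+1}(W_k)\big)\Big),\tag{2.8}$$
provided that the integrals on the right converge.

*Step 2. The behavior of $V_k$ and $W_k$.* With $\zeta=h+a+k$ one has $L+t_k=-\Delta_{\mathbb H^n}-\zeta(n-1-\zeta)$. The kernel of the inverse is a constant times
$$\varrho^\zeta\,{}_2F_1(\zeta,\zeta-h+1;2\zeta-n+2;\varrho),\qquad \varrho=\frac{4x_n\tilde x_n}{|x'-\tilde x'|^2+(x_n+\tilde x_n)^2},$$
see e.g. [GZ95, Sect. 2]. Together with interior regularity this shows that $W_k=x_n^\zeta g$, where $g\in C^\infty(\overline{\mathbb R^n_+})$ and $\partial^\alpha g=O((1+r)^{-2\zeta-|\alpha|})$. By (2.7), $V_k$ has the same form, and so has $P_{m+1}W_k$, since $LW_k=U-t_kW_k$. As $2\zeta>n$, the integrals in (2.8) converge absolutely.

If $W$ is one of $V_k,W_k$ and $j\in\{m,m+1\}$, then
$$W^{(j)}=y^{j+a+k}\,r^{a+k}g(r\omega).$$
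Here $r^{a+k}g$ is smooth on $\mathbb R\times\overline{S_+}$ and decays exponentially for $|t|\to\infty$, with all derivatives. So $W^{(j)}$ and its $t$-derivatives are approximated in $H^j(Z)$ by cutting off near $y=0$ and $t=\pm\infty$. When $j$ integrations by parts are performed in $I_j(W)$, the boundary terms at $y=0$ vanish, because $2(j+a+k)>2j-1$. Thus (2.6) remains valid, and (2.4) gives
$$I_j(W)\ge\int q(\tau)\|\widehat{W^{(j)}}(\tau)\|^2d\tau\ge0 .$$

*Step 3. Conclusion.* All terms in (2.8) are nonnegative. We keep only those with $k=0$. By (2.7),
$$y^{m+1-a}U^{(a)}=yV_0^{(m)}+\theta_0W_0^{(m+1)},$$
and $y\le y^{m+1-a}\le1$ on $S_+$. It follows that
$$I_a(U)\ge c\int q(\tau)\|y\,\widehat{U^{(a)}}(\tau)\|^2d\tau .$$
Choose $U^{(a)}=\psi(t)\varphi(\omega)$ with $\psi\in C_0^\infty(\mathbb R)$. By (2.6), the last inequality is (2.5) integrated against $|\hat\psi(\tau)|^2$. Both sides of (2.5) are continuous and polynomially bounded in $\tau$. Letting $|\hat\psi|^2$ concentrate at a point, we get (2.5). $\square$

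**Corollary 2.4.** *Every real $a$ with $1\le a\le a_n$ is admissible.*

*Proof.* Integers are covered by Proposition 2.2. Otherwise $m<a<m+1\le a_n$ for an integer $m\ge1$. Theorem 2.3 with $\kappa=i\tau$ and $q=c\tau^2$ gives the bound for $Q^a(\tau)$ when $\tau\ne0$, and by continuity also when $\tau=0$.

By Lemma 1.2 $1^\circ$ for the orders $m$ and $m+1$, the theorem also applies with $\kappa=1+\tau^2+iM\tau$ and $q=0$, for $M$ large. At $\tau=0$ this gives $A^a(0)[\varphi]\ge0$. $\square$

**Remark 2.5.** Some restriction is needed for admissibility. The function $\varphi=y_+^2$ lies in the $H^2$-closure of $C_0^\infty(S_+)$. It satisfies $A^2(0)[\varphi]=0$ and $b[\varphi]=\frac{n-1}3\|\varphi\|^2$. By (2.3), $Q^3(0)[\varphi]=n(11+2n-n^2)\|\varphi\|^2$, so $a=3$ is not admissible for $n\ge5$. This does not by itself imply that (0.3) fails there.

## 3. The Dirichlet problem

### 3.1 The estimate at a boundary point

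At a fixed boundary point, convexity enters through two of its consequences: the domain lies in a half-space, and it is star-shaped with respect to the point.

**Theorem 3.1.** *Let $a>1$ be admissible. Let $\Omega\subset\mathbb R^n_+$ be a bounded open set with $\lambda\Omega\subset\Omega$ for $0<\lambda<1$. Let $f\in L_2(\Omega)$ satisfy*
$$J=\int_0^\infty r^{a-1}\|f(r\,\cdot)\|_{L_2(S)}\,dr<\infty .$$
*Then the solution of* (0.1) *satisfies*
$$\|u\|_{L_2(\{|x|<\rho\})}\le C(a,n)\,J\,\rho^{a+n/2}\quad\text{for all }\rho>0.\tag{3.1}$$

*Proof.* Let $\Omega'\subset\mathbb R\times S_+$ be the image of $\Omega$ in the coordinates $(t,\omega)$, and let $X$ be the closure of $C_0^\infty(\Omega')$ in $H^a(Z)$. Put $F=r^af$, so that $J=\int\|F(t)\|\,dt$. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L_2(Z)$ and its extension to Sobolev dualities.

*Step 1. A support-preserving multiplier.* Fix $\Lambda>1$ such that $M=\Lambda-\Lambda^{-1}\ge M_0$, cf. Lemma 1.2, and set
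$$\beta(\tau)=\frac{1-i\Lambda\tau}{1-i\tau/\Lambda},\qquad\text{so that}\quad\overline{\beta(\tau)}=\frac{1+\tau^2+iM\tau}{1+\tau^2/\Lambda^2}.$$
The corresponding operator is
$$\beta(D_t)v(t)=\Lambda^2v(t)-(\Lambda^2-1)\int_0^\infty\Lambda e^{-\Lambda s}v(t+s)\,ds.\tag{3.2}$$
Its inverse is given by the same formula with $\Lambda^{-1}$ in place of $\Lambda$. Since $e^{-s}\Omega\subset\Omega$, the translations $v\mapsto v(\cdot+s)$ with $s\ge0$ map $X$ into itself. Hence $\beta(D_t)$ is an isomorphism of $X$ onto $X$.

For $\varphi\in C_0^\infty(S_+)$, (1.6) gives
$$\operatorname{Re}\big(\overline{\beta(\tau)}A(\tau)[\varphi]\big)\ge\frac{c\tau^2}{1+\tau^2}\|\varphi\|^2_{a,\tau}\ge c\tau^2\|\varphi\|_{a-1,\tau}^2.\tag{3.3}$$
Since $1\le\operatorname{Re}\beta\le\Lambda^2$ and $Q(\tau)[\varphi]\ge0$, we also have from (1.3):
$$\operatorname{Re}\big(\overline{\beta(\tau)}A(\tau)[\varphi]\big)\ge c\|\varphi\|_{a,\tau}^2-C\|\varphi\|^2.\tag{3.4}$$
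Let $\varepsilon>0$. A convex combination of (3.3) and (3.4) shows that the bounded form
$$(v,w)\mapsto\langle(A(D_t)+\varepsilon)v,\beta(D_t)w\rangle$$
is coercive on $X$. Moreover, $F$ defines a continuous functional on $X$, since
$$X\subset H^1(\mathbb R;H^{a-1}(S))\subset L_\infty(\mathbb R;H^{a-1}(S)).$$
By the Lax–Milgram lemma and the surjectivity of $\beta(D_t)$, there is a $v=v_\varepsilon\in X$ with
$$\langle(A(D_t)+\varepsilon)v,w\rangle=\langle F,w\rangle\quad\text{for all }w\in X.\tag{3.5}$$

*Step 2. Bounds independent of $\varepsilon$ and $\Omega$.* The numbers
$$E=\|\partial_tv\|_{H^{a-1}(Z)},\qquad N=\sup_t\|v(t)\|_{a-1}$$
are finite. Take $w=\beta(D_t)v$ in (3.5). By (3.2), $\sup_t\|w(t)\|\le CN$, so (3.3) yields
$$E^2\le CJN.\tag{3.6}$$

Let $\chi_0$ be a fixed smooth nondecreasing function, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For $t_0\in\mathbb R$ put $\chi(t)=\chi_0(t-t_0)$. We take $w=\chi v$ in (3.5), insert (1.4), and take real parts. The terms containing $A(0)$ and $\varepsilon$ are nonnegative. The first-order term is
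$$-\operatorname{Re}\langle Q(0)\partial_tv,\chi v\rangle=\tfrac12\int\chi'(t)\,Q(0)[v(t)]\,dt .$$
By Lemma 1.2 $2^\circ$ and the bound for $R$ in (1.4), we therefore get
$$c\int\chi'(t)\|v(t)\|_{a-1}^2\,dt\le JN+CE\,\|\partial_t(\chi v)\|_{H^{a-1}(Z)}.\tag{3.7}$$
To estimate the last norm, write
$$\partial_t(\chi v)=\chi\,\partial_tv+\chi'\,v(t_0)+\chi'\int_{t_0}^t\partial_sv(s)\,ds .$$
Multiplication by $\chi$ and the map $g\mapsto\chi'\int_{t_0}^tg\,ds$ are bounded on $H^k(Z)$ for all integers $k\ge0$, uniformly in $t_0$. By interpolation they are bounded on $H^{a-1}(Z)$. Thus $\|\partial_t(\chi v)\|_{H^{a-1}(Z)}\le C(E+N)$.

For $t\in\operatorname{supp}\chi'$ we have $\|v(t_0)\|_{a-1}\le\|v(t)\|_{a-1}+E$, and $\int\chi'\,dt=1$. Taking the supremum over $t_0$ in (3.7), we find
$$N^2\le C(JN+E^2+EN).$$
Together with (3.6) this gives $N\le CJ$, where $C$ depends only on $a$ and $n$.

*Step 3. Passage to the limit.* By Step 2, $u_\varepsilon=r^av_\varepsilon$ satisfies (3.1). The variable $t$ is bounded above on $\Omega'$. So by (1.5), the map $v\mapsto r^av$ is continuous from $X$ into $\dot H^a(\overline\Omega)$; it is also continuous into $L_2(\Omega,r^{-2a}dx)$. Taking $w=r^{n-a}\psi$ in (3.5), with $\psi\in C_0^\infty(\Omega)$, we see from (1.2) that
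$$(-\Delta)^au_\varepsilon+\varepsilon r^{-2a}u_\varepsilon=f\quad\text{in }\Omega .$$
By the continuity just noted, this equation can be tested against $u_\varepsilon$. Hence $u_\varepsilon$ is bounded in $\dot H^a(\overline\Omega)$ for $\varepsilon\to0$. Any weak limit solves (0.1), so it equals $u$. The bound (3.1) is preserved under weak limits. $\square$

### 3.2 Convex domains

Write $a=k+\alpha$ with an integer $k$ and $0<\alpha\le1$.

**Theorem 3.2.** *Let $n\ge2$, and let $a$ be real with $1<a\le a_n$, cf.* (0.2). *Let $\Omega\subset\mathbb R^n$ be a bounded convex domain of diameter $D$, and let $f\in L_p(\Omega)$, where $2\le p\le\infty$ and $p>n/a$. Then the solution of* (0.1) *lies in $C^{k,\alpha}(\mathbb R^n)$, and*
$$\sum_{0\le j\le a}\ \sup_\Omega\, d^{\,j-a}|\nabla^ju|+\sup_{x\ne\tilde x}\frac{|\nabla^ku(x)-\nabla^ku(\tilde x)|}{|x-\tilde x|^\alpha}\le C(a,n,p)\,D^{a-n/p}\|f\|_{L_p(\Omega)}.\tag{3.8}$$

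*Proof.* By Hölder's inequality it suffices to treat $p<\infty$. Put $H=D^{a-n/p}\|f\|_{L_p}$.

Let $z\in\partial\Omega$. After a rigid motion, $z=0$ and $\Omega$ satisfies the hypotheses of Theorem 3.1. Since $p\ge2$ and $a>n/p$, Hölder's inequality gives $J\le CH$. By Corollary 2.4 and (3.1),
$$\int_{|x-z|<R}|u|\,dx\le CHR^{n+a}\quad\text{for all }z\in\partial\Omega,\ R>0.\tag{3.9}$$

We next recall an interior estimate. Fix a noninteger $s$ with $a<s<2a-n/p$. If $w\in L_2(\mathbb R^n)$ has compact support and $(-\Delta)^aw=g$ in the unit ball $B_1$, then
$$\|w\|_{C^s(\overline{B_{1/2}})}\le C\Big(\|g\|_{L_p(B_1)}+\int\frac{|w(\xi)|}{(1+|\xi|)^{n+2a}}\,d\xi\Big).\tag{3.10}$$
Indeed, let $\eta\in C_0^\infty(B_1)$ equal $1$ on $B_{7/8}$. Away from the diagonal, the kernel of $(-\Delta)^a$ is a constant multiple of $|\xi-\tilde\xi|^{-n-2a}$. So $(-\Delta)^a((1-\eta)w)$ is bounded on $B_{3/4}$ by a constant times the integral in (3.10). Interior elliptic regularity for $\eta w$, and the embedding $H_p^{2a}\subset C^s$, now give (3.10).

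Let $x\in\Omega$ and $\rho=d(x)$, and apply (3.10) to $w(\xi)=\rho^{-a}u(x+\rho\xi)$. Here $\|g\|_{L_p(B_1)}\le\rho^{a-n/p}\|f\|_{L_p}\le H$. By (3.9), with $z$ a nearest boundary point, the integral in (3.10) is at most $CH\sum_{j\ge0}2^{-ja}$. Hence
$$|\nabla^ju(x)|\le CH\,d(x)^{a-j}\quad\text{for }0\le j\le a,$$
and the $C^{0,\alpha}$-seminorm of $\nabla^ku$ on the ball $B(x,d(x)/2)$ is at most $CH$. In particular, the extension of $u$ by zero is in $C^k(\mathbb R^n)$.

It remains to estimate the difference quotient in (3.8). Set $d=0$ outside $\Omega$. If $|x-\tilde x|<\frac12\max\{d(x),d(\tilde x)\}$, the local seminorm bound applies. Otherwise
$$|\nabla^ku(x)|+|\nabla^ku(\tilde x)|\le CH\big(d(x)^\alpha+d(\tilde x)^\alpha\big)\le CH|x-\tilde x|^\alpha .\qquad\square$$

**Corollary 3.3.** *Let $\Omega\subset\mathbb R^n$ be a bounded convex domain.*

$1^\circ$ *If $n=3$ and $m\in\{3,4\}$, or if $n=4$ and $m=3$, the Dirichlet solution of $(-\Delta)^mu=f\in L_\infty(\Omega)$ has bounded derivatives of order $m$.*

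$2^\circ$ *For $1<a\le a_n$, all Dirichlet eigenfunctions of $(-\Delta)^a$ on $\Omega$ lie in $C^{k,\alpha}(\mathbb R^n)$ and are $O(d^a)$.*

*Proof.* Part $1^\circ$ is contained in (3.8). For $2^\circ$, the solution operator maps $L_2$ into $L_q$ for some $q>2$ by Sobolev embedding, and $L_\infty$ into $L_\infty$ by Theorem 3.2. By interpolation it maps $L_p$ into $L_{pq/2}$ for $2\le p<\infty$. An eigenfunction therefore lies in $L_p$ for all $p<\infty$, and Theorem 3.2 applies. $\square$

## Appendix. Two inequalities on hemispheres

As before, $b=\delta-(n-1)$.

**Lemma A.1.** *Let $\varphi\in C_0^\infty(S_+)$.*

$1^\circ$ *For $n=4$, $(b^2-16)[\varphi]\ge c\|\varphi\|^2$ with $c>0$.*

$2^\circ$ *For $n=3$, $(b^3-5b^2-22b-39)[\varphi]\ge0$.*

*Proof.* The operators are local and commute with the reflection $y\mapsto-y$. So we may replace $\varphi$ by its odd extension to $S$. Its expansion contains only harmonics that are odd in $y$, and $\partial_y\varphi=0$ on the equator.

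Denote by $\pi_\ell$ the eigenvalue of the operator in question on harmonics of degree $\ell$. Separate variables with respect to the rotations about the $x_n$-axis. Fix one harmonic on the equator, and let $c_\ell$, $\ell=\ell_0,\ell_0+2,\dots$, be the corresponding coefficients of $\varphi$ in an orthonormal basis. The condition on the equator reads
$$\sum_\ell\pm\sqrt{w_\ell}\,c_\ell=0,$$
where $w_\ell$ is, up to a common factor, the squared normal derivative of the basis function there. If $\pi_{\ell_0}<0$ and $\pi_\ell>0$ for the other indices, the Cauchy–Schwarz inequality gives
$$|\pi_{\ell_0}|\,|c_{\ell_0}|^2\le\Theta\sum_{\ell>\ell_0}\pi_\ell|c_\ell|^2,\qquad\Theta=\frac{|\pi_{\ell_0}|}{w_{\ell_0}}\sum_{\ell>\ell_0}\frac{w_\ell}{\pi_\ell}.\tag{A.1}$$
We check that $\Theta<1$ in each sequence that contains a negative eigenvalue.

$1^\circ$. With $\sigma=\ell+1$ we have $\pi_\ell=\sigma^2(\sigma^2-8)$. The only odd harmonic with a negative eigenvalue is $y$, for which $\sigma=2$; for $\ell\ge2$ one has $\pi_\ell\ge9$. The zonal harmonics $\sin(\sigma\vartheta)/\sin\vartheta$, $y=\cos\vartheta$, have equal norms. So $w_\ell=\sigma^2$ for $\sigma=2,4,\dots$, and
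$$\Theta=4\sum_{j\ge2}\frac1{4j^2-8}\le4\Big(\frac18+\frac1{28}+\frac1{56}+\sum_{j\ge5}\frac1{4j(j-1)}\Big)=\frac{27}{28}.$$
The form is therefore at least $\frac1{28}\sum_{\ell\ge2}\pi_\ell\|\varphi_\ell\|^2$. By (A.1) this sum also dominates $\|\varphi_1\|^2$, and $1^\circ$ follows.

$2^\circ$. With $\delta_\ell=\ell(\ell+1)$ we have $\pi_\ell=\delta_\ell^3-11\delta_\ell^2+10\delta_\ell-23$. Thus
$$\pi_1=-39,\qquad\pi_2=-143,\qquad\pi_3=241,\qquad\pi_\ell\ge\tfrac9{20}\delta_\ell^3\ \text{ for }\ell\ge4 .$$
Odd harmonics whose azimuthal order has modulus at least $2$ have $\ell\ge3$. So only the azimuthal orders $0$ and $\pm1$ need attention.

Let $\mathsf P_\ell$ denote the Legendre polynomials. For azimuthal order $0$, the degree $\ell$ is odd and
$$w_\ell=(2\ell+1)\mathsf P_\ell'(0)^2=(2\ell+1)\ell^2\,\mathsf P_{\ell-1}(0)^2 .$$
For azimuthal order $\pm1$, the degree $\ell\ge2$ is even and
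$$w_\ell=(2\ell+1)\delta_\ell^{-1}\mathsf P_\ell''(0)^2=(2\ell+1)\delta_\ell\,\mathsf P_\ell(0)^2 .$$
In particular $w_1=3$, $w_2=\frac{15}2$ and $w_3=\frac{63}4$. Wallis' inequality $\mathsf P_{2j}(0)^2\le1/(2j+1)$ gives $w_\ell\le2\delta_\ell$ in both cases. Hence $w_\ell/\pi_\ell\le\frac92\delta_\ell^{-2}$ for $\ell\ge4$. Using also $\delta_\ell^{-2}\le\ell^{-4}\le\frac12\int_{\ell-1}^{\ell+1}s^{-4}ds$, we obtain for azimuthal order $0$
$$\Theta\le13\Big(\frac{63}{964}+\frac92\Big(\frac1{900}+\frac1{1296}\Big)\Big)<0.97,$$
and for azimuthal order $\pm1$
$$\Theta\le\frac{286}{15}\cdot\frac92\cdot\frac1{162}<0.54 .$$
This proves $2^\circ$. $\square$
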